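\documentclass[onecolumn,american]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Leaking vortex cores and exact transport exponents in chaotic point-vortex flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passive tracers are studied in the flow of $N\ge4$ identical point vortices moving chaotically on a horseshoe. The cores around the vortices are proved not to be barriers. A tracer at distance $r$ from a vortex is held for a time at least $\exp(c/r^2)$, yet all but an exponentially small fraction of such tracers eventually leave. The trapping time has a finite mean and no higher moment, so its exponent is exactly $\gamma=2$. Tracers spread over the accessible region have transport exponent $\mu=2$. The values $\gamma\approx2.5$, $\mu\approx1.5$ and the law $\gamma=1+\mu$ therefore do not describe the long-time limit of these flows.
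\end{abstract}
\maketitle

\section{Introduction}

Point vortices are a standard model for chaotic advection in two dimensions \cite{Aref}. Leoncini, Kuznetsov and Zaslavsky \cite{LKZ} compared simulations with 3, 4 and 16 vortices. They found a displacement variance growing like $t^\mu$ with $\mu\approx1.5$, and trapping times distributed like $\tau^{-\gamma}$ with $\gamma\approx2.5$. A fractional kinetic equation led them to $\gamma=1+\mu$. For 4 and 16 vortices the value $\mu\approx1.75$ is reported in \cite{LZ}. Later work on Markov tree models and area-preserving maps suggests a universal $\gamma\approx2.57$ \cite{CK,AFM}, and $\gamma\approx2.3$ has been proposed for more degrees of freedom \cite{Shep}. These values come from simulations or statistical models. To our knowledge, no trapping exponent for the vortex cores has been derived from the equations of motion.

The cores are the nearly circular regions of fluid that travel with the vortices. In periodic three-vortex flows they are sealed by KAM curves \cite{KZ}. They are still seen when the vortices move chaotically \cite{Babiano,BP}. Laforgia \emph{et al.} \cite{Laforgia} asked whether they are then porous, and detected no radial diffusion inside them.

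We answer this question for a class of chaotic motions of $N$ identical vortices, for every $N\ge4$. The cores leak at every depth, and this fixes $\gamma=2$ and $\mu=2$. The vortices obey the exact equations, with no noise and no genericity assumption. Their initial positions lie on a horseshoe, which has zero Liouville measure, while the tracers are distributed by area.

The proof draws on several known methods. Melnikov's method was applied to the three-vortex separatrix in \cite{Ziglin,CMNO}, and the same separatrix was recently used to push a distant tracer outwards \cite{FGL}. Exponentially long trapping follows from Neishtadt's averaging \cite{Neishtadt}. Escape follows Arnold's mechanism \cite{Arnold}, which is known to produce drifting orbits over a horseshoe in generic systems \cite{Moeckel,GT}. We pass from orbits to sets of positive area by Hopf's argument, in a form close to \cite{AV,Zhang}. That exponentially slow leakage should give a $1/t$ survival law was observed for quantum tunnelling in \cite{CMS}. The main new step is a lower bound, valid at every depth, on the exponentially small change of a tracer's action when two vortices exchange places. It is obtained in complex time, as in the theory of separatrix splitting \cite{Gelfreich}.

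Section~\ref{sec:motion} constructs the vortex motions and locates their singularity in complex time. Section~\ref{sec:transport} defines the exponents and states the result. Section~\ref{sec:origin} analyzes the motion inside a core and completes the proof.

\section{Vortex and tracer dynamics}\label{sec:motion}

\subsection{Equations of motion}

Each vortex has strength $2\pi$. The vortices $z_j$ and a tracer $z$ obey
\begin{equation}\label{eq:motion}
\dot z_j=i\sum_{l\ne j}\frac1{\bar z_j-\bar z_l},\qquad \dot z=i\sum_l\frac1{\bar z-\bar z_l}.
\end{equation}
We put the center of vorticity at the origin. An \emph{energy level} is a common level set of $\sum|z_j|^2$ and $H=\sum_{j<l}\log|z_j-z_l|^2$, taken modulo rotations. For complex $t$, a bar denotes the analytic continuation of the conjugate variable, which is then an independent unknown. The letters $c,C$ denote positive constants.

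Near vortex $j$ write $w=z-z_j=\sqrt I\,e^{i\theta}$. Then $\dot I=-\partial_\theta\Psi$ and $\dot\theta=\partial_I\Psi$, where
\begin{equation}\label{eq:Psi}
\Psi=\log I-\sum_{m\ge2}\frac{a_mw^m+\bar a_m\bar w^m}{m},\qquad a_m(t)=\sum_{l\neq j}(z_l-z_j)^{-m}.
\end{equation}
In particular $d\log|w|/dt$ is bounded.

\subsection{The 3-vortex separatrix}\label{sec:three}

Consider three vortices alone, at $\zeta_j=\alpha\varpi^{j-1}+\beta\varpi^{1-j}$ with $\varpi=e^{2\pi i/3}$. With $W=\alpha^3-\beta^3$, their moment of inertia, quadrupole moment and energy are
\[
L=\sum|\zeta_j|^2=3(|\alpha|^2+|\beta|^2),\qquad Q=\sum\zeta_j^2=6\alpha\beta,\qquad H_3=\log(27|W|^2).
\]
The equations become $\dot\alpha=i\bar\alpha^2/\bar W$ and $\dot\beta=-i\bar\beta^2/\bar W$.

The level $L=3$, $|W|^2=1/2$ contains the three collinear states, which rotate with unit angular velocity. Put $x=|\alpha|^2-|\beta|^2$. On this level $\re\alpha^3\bar\beta^3=(3x^2-1)/8$ and $\dot x=-8\im\alpha^3\bar\beta^3$, so $\dot x^2=x^2(3-6x^2-x^4)$. The collinear states are saddles with exponents $\pm\sqrt3$. The separatrix with $\alpha(0)>\beta(0)>0$ is
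\begin{equation}\label{eq:sep}
x^{-2}=1+\frac2{\sqrt3}\cosh2\sqrt3\,t,\qquad Q=3\sqrt{1-x^2}\,e^{i\psi},\qquad \dot\psi=\frac{2-3x^2-x^4}{1-x^2},\quad\psi(0)=0 .
\end{equation}
The middle vortex is 2 at $t=-\infty$ and 3 at $t=+\infty$. At $t=0$ the triangle is symmetric about the real axis, on which vortex 1 lies.

We need two properties of this solution. The first is
\begin{equation}\label{eq:mel}
\frac1{12i}\int_{-\infty}^\infty(2iQ-\dot Q)\,dt=\int_0^\infty f\cos\psi\,dt>0,\qquad f=\sqrt{1-x^2}-\frac{\dot\psi}2 .
\end{equation}
The equality holds because $Q-3e^{i\psi}\to0$ at both ends. For the sign, note that $x^2<1/2$ and
\[
(1-x^2)f=(1-x^2)^{3/2}-1+\tfrac32x^2+\tfrac12x^4 .
\]
Hence $\frac78x^4\le f\le2x^4$. Also $0\le\psi\le2t$, so the integrand is nonnegative for $t\le\pi/4$. On $[0,1/4]$ we have $x^2>1/3$ and $\cos\psi>1/2$, which contributes more than $7/576>0.012$. Since $x^4\le3e^{-4\sqrt3t}$, the part $t>\pi/4$ has modulus at most $\frac{\sqrt3}2e^{-\sqrt3\pi}<0.004$.

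The second property concerns complex time. By Heron's formula, the squared sides $\ell_{jl}=(\zeta_j-\zeta_l)(\bar\zeta_j-\bar\zeta_l)$ are the roots of
\begin{equation}\label{eq:cubic}
\ell^3-9\ell^2+\tfrac{27}4(3+x^2)\ell-\tfrac{27}2=0 .
\end{equation}
Their moduli are bounded above and below wherever $x^2$ is bounded. The equations $\dot\zeta_j=i\sum_l(\zeta_j-\zeta_l)/\ell_{jl}$ and their conjugates are then linear with bounded coefficients. So the solution continues analytically, without collisions, away from the poles of $x^2$. The nearest poles are simple and lie at $\pm ib_0$, where $b_0=5\pi/(12\sqrt3)<1$.

Put $u=\zeta_2-\zeta_3$, $v=\bar\zeta_2-\bar\zeta_3$ and $D=3\zeta_1/2$. On the segment $t=it_2$, $0\le t_2<b_0$, the equations keep $D,\bar D$ real and $u,v$ imaginary. Thus $\ell_{12}$ and $\ell_{13}$ are complex conjugates, which gives $\ell_{23}(9-\ell_{23})^2\le54$. As $\ell_{23}(0)=6-3\sqrt3$, we get $0<\ell_{23}<1$ on the segment. By (\ref{eq:cubic}), $\ell_{23}$ is comparable to $b_0-t_2$. The equations of motion also give
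\[
\frac{d\log|v|}{dt_2}\ge\frac2{\ell_{23}},\qquad
\frac{d\log D}{dt_2}=-\frac{3}{D\bar D}\,\frac{\bar D^2}{\bar D^2+|v|^2/4},\qquad D\bar D=\frac92-\frac34\ell_{23}.
\]
Therefore, as $t_2\to b_0$, we have $u\to0$ and $v^2\to-\infty$, while $D$ and $\bar D$ tend to positive limits.

\subsection{$N$-vortex systems}

We now add $N-3$ vortices at a large distance $d$. Let $z_c$ be the center of the triple.

\begin{proposition}\label{prop:horse}
Let $N\ge4$. For every large $d$ there is an energy level with three hyperbolic periodic orbits $P_1,P_2,P_3$ and a transverse connecting orbit from each to each of the others. As $d\to\infty$, the triple on $P_k$ tends to the collinear state with vortex $k$ in the middle. On the connection from $P_2$ to $P_3$ it tends to (\ref{eq:sep}), and at $t=0$ the ratios $(z_l-z_c)/d$, $l\ge4$, tend to distinct positive numbers. The other connections are obtained by relabelling.
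\end{proposition}

\pf
A collinear relative equilibrium of $n$ positive vortices exists for each ordering and has $n-2$ pairs of nonzero real exponents \cite{Roberts}. It is thus a hyperbolic equilibrium of the reduced system. Take the one with $n=N-2$ and strengths in the ratio $3:1:\dots:1$, the strong vortex being at the left end. Scale it by $d$ and replace the strong vortex by the triple.

Fix the total moment of inertia, and use the frame in which $z_N-z_c>0$. Let $\zeta_j=z_j-z_c$ for $j\le3$. Let $\xi\in\mathbb R^{2(N-4)}$ describe the shape of $(z_c,z_4,\dots,z_N)$, with $\xi=0$ at the equilibrium. Expanding (\ref{eq:motion}) gives
\[
\dot\zeta_j=i\partial_{\bar\zeta_j}\Big[H_3-d^{-2}\big(\Omega(\xi)L+\re\varkappa(\xi)Q\big)\Big]+O(d^{-3}),\qquad
\dot\xi=d^{-2}G(\xi)+O(d^{-4}),
\]
with the same bounds for derivatives. Here $d^{-2}\Omega$ is the angular velocity of the frame and $d^{-2}\varkappa=\sum_{l\ge4}(z_l-z_c)^{-2}$, both to leading order. So $\varkappa(0)>0$, and $G$ has a hyperbolic zero at $\xi=0$. The energy is $H_3$ plus a function of $\xi$, up to a constant and $O(d^{-2})$. We choose the level of the collinear state with $L=3$, $\xi=0$.

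For $d=\infty$, the collinear states with vortex $k$ in the middle form a normally hyperbolic manifold $\mathcal M_k$ in this level, parametrized by an angle and by $\xi$. It persists for large $d$, together with its stable and unstable fibers \cite{Fenichel}. The return map on it is $\xi\mapsto\xi+d^{-2}[T(\xi)G(\xi)+O(d^{-2})]$, with $T>0$ the rotation period. This map has a hyperbolic fixed point, which gives $P_k$. Its local invariant manifolds converge in $C^1$ to those of $G$.

Let $L_*(H_3)$ be the moment of inertia of the collinear state of energy $H_3$; at $L=3$ its derivative is 1. The function $L-L_*(H_3)$ vanishes on the separatrices and measures their splitting. On the separatrix (\ref{eq:sep}) rotated by $\phi$, at $\xi=0$, the Melnikov function \cite{Wiggins} is
\[
\re\Big[\varkappa(0)e^{2i\phi}\int(2iQ-\dot Q)\,dt\Big].
\]
By (\ref{eq:mel}) it has a simple zero at $\phi=0$. Hence $W^u(\mathcal M_2)$ and $W^s(\mathcal M_3)$ meet transversally in a family of orbits parametrized by $\xi$.

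For $d=\infty$, $\xi$ is constant along the fibers. So within this family $W^u(P_2)$ and $W^s(P_3)$ are $C^1$-close to the unstable and stable manifolds of $G$. They meet transversally at a point $\xi=o(1)$.
\epf

By the Smale--Birkhoff theorem \cite{Wiggins}, these nine orbits lie in a compact hyperbolic set $\Lambda$ on which the flow is a suspension of an irreducible subshift of finite type. This is the horseshoe used below.

\subsection{The singularity in complex time}

\begin{proposition}\label{prop:sing}
Given $B>0$, the following holds for all large $d$.

(i) Along each $P_k$ and for every $j$, the functions $a_m,\bar a_m$ are holomorphic and bounded by $C^m$ for $|\im t|\le B$.

(ii) Consider the connection from $P_2$ to $P_3$, and let $j\ne2,3$. After a real shift of time there is a point $t_*=ib$, $0<b<1$, such that the same bounds hold for $0\le\im t\le b$, $t\ne t_*$. Put $\sigma=i(t-t_*)$ and $\nu=1/(N-2)$. Near $t_*$, the functions $\dot a_m$ and $\bar a_m$ are convergent power series in $\sigma^\nu$. The coefficient of $\sigma^\nu$ in $\dot a_2$ is not zero.
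\end{proposition}

\pf
Collinear rotation is an entire solution without collisions. Continuous dependence gives (i), and also (ii) for $|\re t|$ larger than a constant. By Sec.~\ref{sec:three} it covers the rest of the strip outside any fixed neighborhood of $ib_0$. It remains to treat a half-disc whose radius does not depend on $d$.

\emph{Local equations.} Work in the inertial frame that agrees with the rotating one at $t=0$. The indices $k,l$ now differ from 2 and 3. Put
\[
u=z_2-z_3,\quad v=\bar z_2-\bar z_3,\quad y=-\frac4{v^2},\quad D_l=z_l-\frac{z_2+z_3}2,\quad e_l=\bar D_l^{-2},\quad Y=y\prod_{l\ge4}\frac y{y+e_l}.
\]
From (\ref{eq:motion}),
\begin{equation}\label{eq:D}
\dot D_l=i\Big[2n_l+\sum_kn_k+\sum_{k\ne l}\frac1{\bar D_l-\bar D_k}\Big],\qquad n_l=\frac{y\bar D_l}{1+y\bar D_l^2},\qquad \frac{\dot y}y=\frac{4i}{uv}\big(1+O(u^2)\big).
\end{equation}
The equation for $\bar D_l$ is the conjugate one, with $\bar n_l=D_l/(D_l^2-u^2/4)$. Conservation of energy reads
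\[
uv\prod_l\big(D_l^2-u^2/4\big)\big(\bar D_l^2+1/y\big)\prod_{k<l}(D_k-D_l)(\bar D_k-\bar D_l)=e^H .
\]
Since $u^2=-y(uv)^2/4$, the implicit function theorem expresses $uv$ as $Y$ times a nonvanishing holomorphic factor. Hence
\begin{equation}\label{eq:time}
i\,dt=g\,Y\,d\log y .
\end{equation}
Here $g$ is holomorphic in $y$, $Y$, $D_1$, $\bar D_1$ and $D_l/d$, $\bar D_l/d$ for $l\ge4$. It is arbitrarily close to a positive constant when $d$ is large, $y$ and $Y$ are small, and the other arguments are near their limiting values at $ib_0$.

While the velocities of the $D_l,\bar D_l$ are bounded, $d\log e_l/dt=O(1/d)$ for $l\ge4$. With $Y$ as independent variable we then have
\[
\frac{d\log y}{d\log Y}=\frac1p,\qquad i\frac{dt}{dY}=\frac gp,\qquad p=1+\sum_{l\ge4}\frac{e_l}{y+e_l}+O(1/d).
\]

\emph{Continuation over a sector.} Fix a small $\delta>0$ with $N\tan2\delta<1/4$. Then take $Y_0$ small and $d$ large. Start at the point of the imaginary axis, near $ib_0$, where the separatrix has $y=Y_0/2$. We continue the solution over the sector
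\[
0<|Y|\le Y_0,\qquad|\arg Y|\le\pi/2+\delta .
\]
Suppose that $|\arg y|\le\pi/2+3\delta/2$, that $|y|\le2Y_0$, and that the $D_l,\bar D_l$ are near their starting values. For $l\ge4$ we then have $e_l=O(d^{-2})$ and $\arg e_l=o(1)$. Each $e_l/(y+e_l)$ has modulus at most 2 and real part at least $-\tan2\delta$. So $\re p\ge1/2$, $|p|\le2N$, the velocities are bounded, and the $D_l,\bar D_l$ move by $O(Y_0)$.

The assumptions on $y$ cannot fail either. If $|\arg y|>\max_{l\ge4}|\arg e_l|$, all factors of $Y$ have arguments of the same sign, so $|\arg y|\le|\arg Y|$. If $|y|\ge1/d$, then $Y/y=1+O(1/d)$. Also $|Y|\le C|y|$, so $y\neq0$. The solution therefore exists on the whole sector.

Since $dt/dY$ is uniformly bounded, $t$ has a limit $t_*$ as $Y\to0$, and $t_*\to ib_0$ as $d\to\infty$. Since $\re(g/p)\ge c$, integration along rays gives $c|Y|\le|\sigma|\le C|Y|$, uniformly in $d$.

On the edge $\arg Y=\pi/2+\delta$, each $e_l/(y+e_l)$ has negative imaginary part. Thus $-\delta/2<\arg(g/p)<\pi/2$, and integration along the edge gives $\re\sigma<0$. The other edge is symmetric. The local inverse $Y(\sigma)$ therefore cannot reach the boundary of the sector while $0<|\sigma|<cY_0$ and $\re\sigma\ge0$. It extends to this half-disc. We take the branch that agrees, near the imaginary $t$-axis, with the solution already constructed.

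\emph{Expansion at $t_*$.} Now fix $d$. With $y$ as independent variable, (\ref{eq:D}) and (\ref{eq:time}) form a system that is holomorphic at $y=0$, and our solution has a limit there. It is thus holomorphic in $y$, and $\sigma$ vanishes to order exactly $N-2$. So $y$ is a power series in $\sigma^\nu$ with nonzero linear term, and $u^2=O(\sigma^{2+\nu})$. All differences $z_i-z_j$ and $\bar z_i-\bar z_j$ with $i\ne j$ stay away from zero. The functions $\dot a_m$ and $\bar a_m$ are holomorphic in $y$.

Finally $a_2=2D_j^{-2}+\sum_{l\ne j}(D_l-D_j)^{-2}+O(u^2)$. By (\ref{eq:D}), the coefficient of $y$ in $\dot a_2$ is
\[
-4i\Big[\frac{2\bar D_j+\sum_l\bar D_l}{D_j^3}+\sum_{l\ne j}\frac{\bar D_l-\bar D_j}{(D_l-D_j)^3}\Big]_{t=t_*}.
\]
For $j=1$ the first term is of exact order $d$ and the others tend to zero. For $j\ge4$, the bracket times $d^2$ tends to a sum of positive numbers. In both cases it is nonzero for large $d$.
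\epf

\section{Transport exponents}\label{sec:transport}

\subsection{Definitions}

Let $\mathbb P$ be the measure of maximal entropy on $\Lambda$, or any other Gibbs measure of a H\"older potential \cite{BR}. We use only that it is invariant, has full support and is locally equivalent to a product of stable, unstable and time factors. In the rotating frame, the joint motion of vortices and tracer preserves $\mathfrak m=\mathbb P\times{\rm area}$. Let $\Phi$ be its time-one map.

The \emph{core} of vortex $j$ is $U=\{|z-z_j|<\rho\}$, with $\rho$ small. For a point of $U$, the \emph{trapping time} $\tau$ is the first $n\ge1$ at which its image under $\Phi^n$ lies outside $U$. The points that have just entered form the set $U_{\rm in}=U\setminus\Phi(U)$. We put
\[
P(n)=\frac{\mathfrak m(U_{\rm in}\cap\{\tau\ge n\})}{\mathfrak m(U_{\rm in})},\qquad
1-\gamma=\limsup_{n\to\infty}\frac{\log P(n)}{\log n}.
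\]
This describes the Poincar\'e recurrences to the exterior of the core. A distribution with density proportional to $\tau^{-\gamma}$ has exponent $\gamma$ in this sense.

As in \cite{LKZ}, transport is measured by the arclength $s$, with a restriction to finite speeds:
\[
s(t)=\int_0^t\min(|\dot z|,V)\,dt',\qquad M_q(t)=\big\langle|s-\langle s\rangle|^q\big\rangle,\qquad
\mu(q)=\limsup_{t\to\infty}\frac{\log M_q(t)}{\log t}.
\]
Here $\dot z$ is given by (\ref{eq:motion}), $V$ is any sufficiently large constant, and $\mu=\mu(2)$. The lower bounds below also hold for $V=\infty$.

Fix a disc about the origin that always contains the unit neighborhoods of the vortices. The \emph{accessible region} is this disc without the core points for which $\tau=\infty$.

\subsection{Results}

\begin{theorem}\label{thm}
Let $N\ge4$, let $d$ be large, and let $\rho$ be sufficiently small. The following holds for each of the $N$ cores.

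(a) For every motion in $\Lambda$ and all small $r$, a tracer starting at distance $r$ from the vortex stays at a distance between $r/2$ and $2r$ for $|t|\le e^{c/r^2}$.

(b) For $\mathbb P$-almost every motion and all small $r$, the tracers within distance $r$ of the vortex that never leave the core occupy an area at most $e^{-1/r^2}$.

(c) We have $\mathfrak m(U_{\rm in})>0$, $\sum_nP(n)<\infty$, and $\sum_{k\ge n}P(k)\ge c/\log n$ for large $n$. Hence $\langle\tau\rangle$ is finite, $\langle\tau^{q}\rangle$ is infinite for every $q>1$, and $\gamma=2$.

(d) For $\mathbb P$-almost every motion, tracers spread uniformly over the accessible region satisfy
\[
c\,t^q/\log t\le M_q(t)\le C\,t^q
\]
for each $q>0$ and all large $t$. Hence $\mu(q)=q$ and $\mu=2$.

(e) If the tracers start uniformly in the part of the disc outside all cores, and averages include $\mathbb P$, then $q-1\le\mu(q)\le q$.
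\end{theorem}

Part (a) is a direct application of averaging, and the exponents rest on (b). Part (e) gives the unit slope of $\mu(q)$ at large $q$ that was observed in \cite{LKZ}.

\section{Origin of the exponents}\label{sec:origin}

\subsection{Stickiness of the cores}\label{sec:stick}

We first normalize (\ref{eq:Psi}) to finite order. With $a_m^{(k)}$ the $k$-th time derivative, put
\[
A_{m,k}=a_m^{(k)}w^mI^k,\qquad\bar A_{m,k}=\bar a_m^{(k)}\bar w^mI^k .
\]
The \emph{degree} of a monomial in these variables is the sum of its numbers $m+2k$. Its \emph{order} is the sum of its numbers $m$. The operators $\partial_\theta$ and $I\partial_I$ multiply each monomial by a constant, and $I\partial_tA_{m,k}=A_{m,k+1}$.

Let $\Psi_n$ be the angle-dependent part of lowest degree $n$. It is removed by the time-one flow of $\chi=\pm I\partial_\theta^{-1}\Psi_n$. This flow shifts $\log I$ and $\theta$ by convergent series in finitely many $A,\bar A$. The new terms have higher degree; in particular $\partial_t\chi$ has degree $n+2$. After treating $n=2,\dots,39$ we have canonical variables $(J,\Theta)$, with $J=I(1+O(I))$, and the Hamiltonian
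\begin{equation}\label{eq:nf}
\log J+Z(J,t)+R(J,\Theta,t).
\end{equation}

From now on $A,\bar A$ are evaluated at $(J,\Theta)$. The function $Z$ is a polynomial in them with no constant or linear part. The remainder $R$ has two parts. One comes from the terms $m\ge40$ of (\ref{eq:Psi}) and is $O(J^{20})$. The other is a convergent series in finitely many $A,\bar A$, all of whose monomials have degree at least 40.

Removing a linear term $A_{m,k}$ creates a nonzero multiple of $A_{m,k+1}$. So the terms of order 2 and 3 in $R$ are nonzero multiples of
\begin{equation}\label{eq:lin}
A_{2,19},\quad\bar A_{2,19},\quad A_{3,19},\quad\bar A_{3,19}.
\end{equation}
The change of variables depends on $t$ only through the vortex positions, and it commutes with rotations.

The next lemma is Neishtadt's theorem \cite{Neishtadt}. We include the argument because the dependence on $B$ matters.

\begin{lemma}\label{lem:avg}
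Suppose that $a_m,\bar a_m$ are holomorphic and bounded by $C^m$ for $|\im t|\le B$. For small $\eps$ there is an exact canonical change of variables $(J/\eps,\Theta)\mapsto(K,\varphi)$, within $O(\eps^{10})$ of the identity, after which the Hamiltonian is
\[
\eps^{-1}\log K+\hat Z(K,t)+O(e^{-c_0B/\eps}),\qquad\hat Z=O(\eps).
\]
This holds for $|K-1|<1/4$, $|\im\varphi|<2$, $|\im t|<B/2$. The constant $c_0>0$ is absolute.
\end{lemma}

\pf
Start with $K=J/\eps$ and $\varphi=\Theta$ on $|K-1|<1/2$, $|\im\varphi|<3$, $|\im t|<3B/4$. The remainder is $\hat R=R/\eps=O(\eps^{19})$. Move its mean into $\hat Z$, and remove the rest with $\chi=\pm\eps K\partial_\varphi^{-1}(\hat R-\langle\hat R\rangle)$. Shrink the $t$-domain by $C_0\eps$ and the other two by $C_0\eps/B$.

By Cauchy's estimate, $\|\partial_t\chi\|\le\|\hat R\|/4$ for an absolute $C_0$. The bracket of $\chi$ with $\hat Z$ is $O(\eps\|\hat R\|)$, and the quadratic terms are $O(\|\hat R\|^2/\eps)$. So the remainder is halved when $\eps$ is small. The step can be repeated $\lfloor B/(4C_0\eps)\rfloor$ times. The displacements and the corrections to $\hat Z$ sum to $O(\eps^{19})$, so $\partial_K\hat Z$ remains $O(\eps)$ throughout.
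\epf

By compactness the lemma applies, with one small $B$, to all motions in $\Lambda$. Taking $\eps=r^2$ gives $\dot K=O(e^{-c/r^2})$, which proves Theorem~\ref{thm}(a).

Now fix $B\ge4$ with $c_0B\ge100$, and fix $d$ as in Propositions~\ref{prop:horse} and \ref{prop:sing}. Along each $P_k$ the lemma gives a \emph{chart} $(K,\varphi)$ with remainder $O(E)$, where
\[
E=e^{-100/\eps}.
\]
The chart is periodic in the rotating frame. In it the period map has the form
\[
(K,\varphi)\mapsto\big(K+O(E),\ \varphi+\vartheta(K)+O(E/\eps)\big),\qquad c/\eps\le|\vartheta'|\le C/\eps .
\]
By a \emph{circle} of $P_k$ we mean an invariant graph $J=J(\Theta)$ of this map, with $|d\log J/d\Theta|\le1/100$, on which every orbit is dense.

We use the KAM theorem in the following form \cite{Poschel,AKN}. Let an analytic exact symplectic map be $\eta$-close, on a fixed complex domain, to an integrable map whose twist is bounded above and below. Then invariant graphs of small slope carrying irrational rotations fill any smaller annulus up to area $O(\sqrt\eta)$. We apply this in windows of width $\eps$ in $K$, rescaled to unit width, with $\eta=O(E/\eps)$. It gives the first of two facts.

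\begin{itemize}
\item[(K1)] Circles fill the annulus $|K-1|\le1/5$ up to area $e^{-40/\eps}$.
\item[(K2)] On each circle in this annulus, $K$ is constant up to $O(\sqrt E)$.
\end{itemize}

For (K2), follow two points of a circle for $\lfloor E^{-1/2}\rfloor$ periods. Each action drifts by $O(\sqrt E)$. The two angular advances differ by at most $2\pi$, because cyclic order is preserved. The twist then forces the two actions to agree up to $O(\sqrt E)$.

\subsection{Effect of a vortex exchange}

Let $\lambda>0$ be a rate at which strong stable and unstable pairs in $\Lambda$ converge, and put $T_0=100/(\lambda\eps)$. Consider the connection from $P_2$ to $P_3$, with $j\ne2,3$. For $\re t=\mp T_0$ and $0\le\im t\le b$, its Hamiltonian differs by $O(E)$ from that of the limiting periodic motion. We use the chart of $P_2$ at the left end and that of $P_3$ at the right end. Let $F(K,\varphi)$ be the action at time $T_0$ of the tracer that has coordinates $(K,\varphi)$ at time $-T_0$.

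\begin{proposition}\label{prop:kick}
For every small $\eps$ and real $K$ with $|K-1|\le\eps^5$,
\[
|\partial_KF|\le C\eps^{-4},\qquad\min_\varphi F\le K,\qquad\max_\varphi F\ge K+e^{-3/\eps}.
\]
\end{proposition}

\pf
We integrate the equations of (\ref{eq:nf}) along the lines $t=t_1+it_2$, with $|t_1|\le T_0$ and $0\le t_2\le b-\eps$ fixed. The initial data may be complex, with $J/\eps=1+O(\eps^4)$ and $\Theta=\Theta_0$, $|\im\Theta_0|\le1$.

\emph{Size of the terms.} Let $|J/\eps-1|<1/2$ and $|\im\Theta|<3$. Proposition~\ref{prop:sing} gives
\[
|\bar A_{m,k}|\le C\eps^{m/2+k}(1+|\sigma|^{\nu-k}),\qquad|A_{m,k}|\le C\eps^{m/2+k}(1+|\sigma|^{1+\nu-k}).
\]
As $|\sigma|\ge\eps$, all these variables are $O(\eps)$. So the series in (\ref{eq:nf}) converges, and $Z=O(\eps^2)$. Put
\[
h(t_1)=\eps^\nu(1+|t_1|/\eps)^{-3}\quad\text{for }|t_1|\le1,\qquad h=0\quad\text{otherwise}.
\]
A monomial of degree at least 40 has either order at least 20 or $\sum k\ge10$. Hence a monomial of $R$ of order $M$ is
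\begin{equation}\label{eq:mono}
O(\eps^{M/2}h+\eps^{10}).
\end{equation}
For $A_{2,19}$ and $A_{3,19}$ the first term gains a factor $\eps$. The sum of all monomials of order at least 5 obeys (\ref{eq:mono}) with $M=5$, because each is divisible by one of a finite number of them. In particular $R$, $\partial_\Theta R$ and $J\partial_JR$ are $O(\eps h+\eps^{10})$.

\emph{The trajectory.} Up to $t_1=1$, integrating $\dot J=-\partial_\Theta R$ gives
\[
J/\eps-1=O\Big(\eps^4+\int_{-\infty}^{t_1}h\Big)=O(\eps^{1+\nu}).
\]
Insert the first of these bounds in $\dot\Theta=1/J+\partial_JZ+\partial_JR$. For $|t_1|\le1$ we obtain
\[
\Theta=\Theta_0+\Theta_*+t_1/\eps+O\big(\eps^{1+\nu}(1+|t_1|/\eps)\big),\qquad
\Theta_*=\frac{T_0}\eps+\int_{-T_0}^0\partial_JZ(\eps,t)\,dt_1 .
\]
The function $\partial_JZ(\eps,t)$ is $O(\eps)$ and is real for real $t$. By Cauchy's theorem, its integral over any horizontal segment has imaginary part $O(\eps)$. So $\im\Theta$ changes by $o(1)$, and the trajectory stays in the domain of the estimates.

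Replacing the trajectory by its leading terms, the change of $J$ across $|t_1|\le1$ is
\begin{equation}\label{eq:jump}
\frac{\Delta J}\eps=-\frac1\eps\int_{-1}^1\partial_\Theta R\big(\eps,\Theta_0+\Theta_*+t_1/\eps,t\big)\,dt_1+O(\eps^{2+2\nu}).
\end{equation}
By (\ref{eq:lin}) and (\ref{eq:mono}), the terms of $R$ contribute as follows.

\begin{itemize}
\item The terms $\bar A_{2,19}$ and $\bar A_{3,19}$ carry the factor $e^{-imt_1/\eps}$, which decays downwards. Moving the path down to the real axis, with its ends fixed, shows that they contribute $O(\eps^{19})$.
\item The term $A_{3,19}$ and the terms of order at least 5 contribute $O(\eps^{5/2+\nu})$.
\item The terms of order 4 contribute $O(\eps^{2+\nu})$. They contain only the harmonics $0$ and $\pm4$ of $\Theta_0$.
\item The term $A_{2,19}$ contributes $O(\eps^{2+\nu})$, in the harmonic $e^{2i\Theta_0}$.
\end{itemize}

On the top line $t_2=b-\eps$ we have $\sigma=\eps+it_1$. By Proposition~\ref{prop:sing}, $a_2^{(19)}$ is a nonzero constant times $\sigma^{\nu-18}(1+O(\sigma^\nu))$. The last contribution is therefore a nonzero constant times
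\[
\eps^{2+\nu}e^{2i(\Theta_0+\Theta_*)}\Big[\int_{-\infty}^\infty(1+iX)^{\nu-18}e^{2iX}dX+o(1)\Big].
\]
The integral equals $2\pi\,2^{17-\nu}e^{-2}/\Gamma(18-\nu)$, which is not zero.

On every line, (\ref{eq:jump}) is $O(\eps^{2+\nu})$. During the remaining time, of order $1/\eps$, this shifts the angle by only $O(\eps^\nu)$, and $J/\eps$ changes by $O(\eps^8)$. So the trajectory exists up to $t_1=T_0$, and its final angle is $\Theta_0+{\rm const}+O(\eps^\nu)$.

\emph{Return to real time.} Define $F(K,\varphi;t_2)$ like $F$, but along the line $\im t=t_2$. It is holomorphic and bounded for $|K-1|<\eps^4$, $|\im\varphi|<1/2$, which gives the bound on $\partial_KF$. Let $F_2(t_2)$ be its coefficient of $e^{2i\varphi}$. We have shown that $|F_2(b-\eps)|\ge c\eps^{2+\nu}$.

Shifting both ends of the line along a trajectory gives
\[
-i\partial_{t_2}F+\dot K_-\,\partial_KF+\dot\varphi_-\,\partial_\varphi F=\dot K_+ ,
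\]
where $\mp$ marks the two ends. In the charts $\dot K_\pm=O(E)$. Up to $O(E)$, the rate $\dot\varphi_-$ does not depend on $\varphi$, and it equals $1/\eps+O(\eps)$. Hence
\[
\frac{dF_2}{dt_2}=\Big(\frac2\eps+O(\eps)\Big)F_2+O(\eps^{-4}E).
\]
Since $b<1$, it follows that
\begin{equation}\label{eq:lower}
|F_2(0)|\ge c\,\eps^{2+\nu}e^{-2b/\eps}-C\eps^{-4}E\ge e^{-2/\eps}.
\end{equation}

In real time, the final angle $\varphi_+$ satisfies $\partial\varphi_+/\partial\varphi=1+o(1)$ by Cauchy's estimate. Conservation of enclosed area gives $\oint(F-K)\,d\varphi_+=0$. By (\ref{eq:lower}), $\oint|F-K|\,d\varphi_+\ge ce^{-2/\eps}$. These two relations give the bounds on the minimum and the maximum.
\epf

The displacement $e^{-3/\eps}$ is much larger than the gaps between circles allowed by (K1). This is why the periodic orbits had to be analytic in a wide strip.

\subsection{Escape from the cores}

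We now prove Theorem~\ref{thm}(b). After relabelling we may assume $j\ne2,3$. Proposition~\ref{prop:kick} then applies to the connections between $P_2$ and $P_3$ in both directions.

\emph{Comparison of nearby vortex motions.} Multiply $Z+R$ in (\ref{eq:nf}) by a smooth cutoff that equals 1 for $J\le J_0$ and 0 for $J\ge2J_0$. Use the variables $\omega=1/J$ and $\Theta$. Apart from the rotation of the frame, the equations are $\dot\omega=0$, $\dot\Theta=\omega$, plus terms whose $C^1$ norm tends to zero with $J_0$. They are uniformly Lipschitz in the vortex configuration $\mathbf z\in\Lambda$. For small $J_0$, the tracer flow $\Phi^t_{\mathbf z}$ thus has Lipschitz constant at most $e^{\lambda|t|/2}$ in the metric $4|d\omega|/\lambda+|d\Theta|$.

If $\mathbf z'$ lies in the local strong stable set of $\mathbf z$, the limit
\[
\mathcal H^s_{\mathbf z\mathbf z'}=\lim_{t\to+\infty}(\Phi^t_{\mathbf z'})^{-1}\circ\Phi^t_{\mathbf z}
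\]
therefore exists uniformly. This \emph{holonomy} is an area-preserving homeomorphism. It depends continuously on $\mathbf z,\mathbf z'$ and moves points by at most $C\,{\rm dist}(\mathbf z,\mathbf z')$. It pairs tracers whose trajectories converge as $t\to+\infty$. The limit $t\to-\infty$ defines $\mathcal H^u$ on unstable sets in the same way.

\emph{The trapped set.} Fix a small $J_1<J_0/2$, and let
\[
\mathcal N^\pm=\Big\{\limsup_{t\to\pm\infty}J\le J_1\Big\},\qquad\mathcal N=\Big\{\sup_{t\in\mathbb R}J\le J_1\Big\}.
\]
For small $\rho$, a tracer with $\tau=\infty$ has $J\le J_1$ for all $t\ge0$. It does not feel the cutoff and belongs to $\mathcal N^+$. By Poincar\'e recurrence in the invariant region $J\le3J_0$, the three sets agree up to $\mathfrak m$-null sets. Let $\mathcal K$ be the support of the restriction of $\mathfrak m$ to them. It is closed, invariant and contained in $\mathcal N$.

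The set $\mathcal K$ is also invariant under the holonomies. Over a small product box in $\Lambda$, use $\mathcal H^s$ to identify the tracer planes along each stable set. In these coordinates, $\mathfrak m$ is equivalent to a product in which the stable coordinate is a factor of full support. Membership of $\mathcal N^+$ does not depend on that coordinate, so neither does membership of $\mathcal K$. The same argument with $\mathcal N^-$ applies to $\mathcal H^u$.

\emph{The trapped set meets no circle.} Suppose that $\mathcal K$ meets a circle of $P_2$. Orbits on the circle are dense, so $\mathcal K$ contains all of it. Let $\eps$ be a value of $J$ on the circle. By (K2), $K=K_0+O(\sqrt E)$ on it, with $K_0=1+O(\eps^{10})$.

Transfer the circle to the connecting orbit by $\mathcal H^u$ at time $-T_0$. Let it evolve until $T_0$, and transfer it to $P_3$ by $\mathcal H^s$. Each transfer moves points by $O(E)$. The result is a connected subset of $\mathcal K$ on which the action takes the values $F(K_0,\varphi)+O(\eps^{-4}\sqrt E)$, with $\varphi$ ranging over all angles.

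By Proposition~\ref{prop:kick}, this set crosses the annulus
\[
K_0+\tfrac14e^{-3/\eps}<K<K_0+\tfrac12e^{-3/\eps}.
\]
By (K1) and (K2) the annulus contains a circle of $P_3$. That circle meets $\mathcal K$ and so lies in $\mathcal K$. The area it encloses exceeds that of the first circle by at least $e^{-4/\eps}$.

Repeat the argument from $P_3$ to $P_2$, and so on. The areas increase, so the increments stay bounded below. After finitely many steps $\mathcal K$ contains a point with $J>J_1$, which is impossible.

\emph{The area estimate.} Sum (K1) over a geometric sequence of scales. Over a point of $P_2$, the part of $\mathcal K$ with $J<\eps$ then has area at most $e^{-30/\eps}$. Since the subshift is irreducible, every $\mathbf z\in\Lambda$ is joined to this point by a bounded number of local stable, local unstable and bounded flow segments. The corresponding maps preserve $\mathcal K$ and area, and they change $\omega=1/J$ by a bounded amount. So the bound $Ce^{-30/\eps}$ holds over every $\mathbf z$.

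Since $\mathcal N^+\setminus\mathcal K$ is null and $J=|w|^2(1+o(1))$, Fubini's theorem gives (b).

\subsection{Recurrences and kinetics}

The set $U\cap\{\tau=k\}$ is the disjoint union of $U_{\rm in}\cap\{\tau=k\}$ and $\Phi(U\cap\{\tau=k+1\})$. The set $U_{\rm in}\cap\{\tau=\infty\}$ is null, since its forward images are disjoint subsets of $U$. Iteration gives Kac's identity
\[
\mathfrak m(U\cap\{\tau=k\})=\mathfrak m(U_{\rm in}\cap\{\tau\ge k\}).
\]
By (b) these numbers are not all zero, so $\mathfrak m(U_{\rm in})>0$. Summing over $k$,
\begin{equation}\label{eq:kac}
\mathfrak m(U_{\rm in})\sum_{k\ge n}P(k)=\mathfrak m(U\cap\{n\le\tau<\infty\}).
\end{equation}

The right side is at most $\pi\rho^2$. So $\langle\tau\rangle$ is finite and $P(n)=O(1/n)$. By (a), every tracer with $|w|^2<c/\log n$ has $\tau\ge n$. By (b), at least half of these have $\tau<\infty$ when $n$ is large. The right side of (\ref{eq:kac}) is thus at least $c/\log n$. This excludes $P(n)=O(n^{-q})$ for every $q>1$ and proves (c).

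For the moments, the upper bound $M_q\le(Vt)^q$ is immediate. In both ensembles the tracer density is bounded at $t=0$, uniformly in $\rho$. By incompressibility it stays bounded. Since $1/|w|$ is locally integrable, $\langle s(t)\rangle\le V_0t$ with $V_0$ independent of $V$ and $\rho$.

Take $V\ge2V_0$. For small $\rho$, a tracer that is in a core at two consecutive integer times has speed at least $2V_0$ in between. A tracer trapped from time 1 to a large time $t$ therefore has $s-\langle s\rangle\ge V_0t/2$.

By (a) and (b), such tracers make up a fraction at least $c/\log t$ of the accessible region. This proves (d). The ensemble of (e) contains $\Phi^{-1}(U_{\rm in})$, so $M_q(n)\ge c\,n^qP(n)$. With $\gamma=2$ this gives $\mu(q)\ge q-1$, and the theorem is proved.

\section{Conclusion}

For every $N\ge4$, including the cases of 4 and 16 vortices simulated in \cite{LKZ}, there are chaotic motions of identical vortices whose cores exchange fluid with their surroundings at every depth. A tracer at distance $r$ needs a time at least $\exp(c/r^2)$ to leave. Finite simulations should therefore see sealed cores, as they do \cite{Babiano,Laforgia}.

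The resulting exponents $\gamma=2$ and $\mu=2$ violate $\gamma=1+\mu$. They satisfy Karney's relation $\mu=4-\gamma$ \cite{Karney}. The two relations coincide only at $\gamma=5/2$, so measurements near that value cannot distinguish them.

The theorem has definite limits. It does not cover Liouville-typical vortex motions, nor three-vortex flows, whose cores are sealed. Its exponent $\gamma$ is that of recurrence times, whereas \cite{LKZ} used the lifetimes of jets for $N\ge4$. For tracers that start outside the cores, it determines $\mu(q)$ only within the bounds of part (e). Whether the exponentially small trapped set of part (b) has zero area remains open.

\end{document}
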